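# The Ulam–Kaplansky problem for absolute and symmetric sums of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved that real Banach spaces with isometric $\ell_p$-squares are isometric if $1\le p<\infty$, and that this fails for $p=\infty$. We show that the maximum norm is the only exception among all normalized absolute norms on $\mathbb R^2$. We also solve the problem for every symmetric sum with finitely or countably many summands, and for every finite sum whose coordinate symmetries act transitively. The results hold for arbitrary real or complex Banach spaces. The main tool extends Behrends' commutativity theorem beyond $L^p$-projections.

## 1. Introduction

A *sequence space* is a real Banach space $X$ with a fixed normalized 1-unconditional basis $(e_i)_{i\in\Gamma}$, where $2\le|\Gamma|\le\aleph_0$. Equalities such as $X=\ell_p^n$ refer to this basis, so $\ell_1^2\ne\ell_\infty^2$. For Banach spaces $E_i$, let $X((E_i))$ be the space of families $(x_i)$, $x_i\in E_i$, with $\sum\|x_i\|e_i\in X$, normed by
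$$\|(x_i)\|=\Big\|\sum_i\|x_i\|e_i\Big\|_X .$$
We write $X(E)$ when all $E_i$ equal $E$.

Fix $\mathbb K=\mathbb R$ or $\mathbb C$, and write $\cong$ for $\mathbb K$-linear isometric isomorphism. Call $X$ *cancellative* if
$$X(E)\cong X(F)\quad\Longrightarrow\quad E\cong F$$
for all Banach spaces $E,F$ over $\mathbb K$.

### Previous results

For real scalars, Dong [5] proved that $\ell_p^2$ is cancellative for $1\le p<\infty$. He deduced from an example of Sundaresan that $\ell_\infty^2$ is not.

Lytchak [12, Theorem C] proved uniqueness of $n$-th roots for $\ell_2$-products of complete pointed metric spaces. By the snowflaking argument in [5, §6], this implies that $\ell_p^n$ is cancellative over $\mathbb R$ for $1\le p\le2$. Products of compact metric spaces are treated in [16].

To my knowledge, these are the strongest known results on the problem. For Banach spaces they cover only $\ell_p$-sums.

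### New results

A bounded projection $P$ on a real Banach space $Z$ is *radial* if
$$\|x+w\|=\|x'+w\|\qquad\text{whenever } x,x'\in PZ,\ \|x\|=\|x'\|,\ w\in\ker P .$$
The coordinate projections of $X((E_i))$ are radial. So are the *$L^p$-projections*, that is, those with $\|z\|=\|(\|Pz\|,\|z-Pz\|)\|_p$.

For $J\subset\Gamma$, let $X_J$ be the closed span of $(e_i)_{i\in J}$. Following [11], call $J$ a *fiber* if the coordinate projection onto $X_J$ is radial. The empty set, the singletons and $\Gamma$ are the trivial fibers. We use the following terms.

- A *max-pair* is a two-element fiber $J$ with $X_J=\ell_\infty^2$.
- $X$ is *prime* if all its fibers are trivial and $X\ne\ell_p^2$ for every $p\in[1,\infty]$. In particular, a prime space is not an $\ell_p$-sum of two nonzero coordinate subspaces.
- $X$ is *symmetric* if every permutation of $\Gamma$ preserves the norm.
- $X$ is *transitive* if the norm-preserving permutations act transitively on $\Gamma$.

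**Theorem A.** *The following hold for both real and complex scalars.*

1. *A two-dimensional sequence space is cancellative if and only if it is not $\ell_\infty^2$.*
2. *The symmetric sequence spaces that are not cancellative are exactly $\ell_\infty^n$ $(n\ge2)$, $c_0$, and the infinite-dimensional $\ell_p$ $(1\le p<\infty)$.*
3. *A finite-dimensional transitive sequence space is cancellative if and only if it has no max-pair.*
4. *Every prime sequence space is cancellative.*
5. *There is a smooth, strictly convex, three-dimensional sequence space that is not cancellative.*

Part (1) contains Dong's theorem. Part (5) shows that transitivity cannot be dropped from (3). We do not classify the spaces that are neither prime nor transitive.

Theorem A rests on two structural results.

**Theorem B.** *Let $X,Y$ be prime, and let all $E_i,F_j$ have real dimension at least two. If $\Phi:X((E_i))\to Y((F_j))$ is a surjective real-linear isometry, there is a bijection $\pi$ of the index sets with $\Phi E_i=F_{\pi(i)}$. Moreover, $e_i\mapsto e_{\pi(i)}$ defines an isometry of $X$ onto $Y$.*

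**Theorem C.** *Let $P,Q$ be radial projections on a real Banach space, with ranges $A,B$ of dimension at least two. Then either $PQ=QP\in\{0,P,Q\}$, or there is $p\in[1,\infty]$ such that $P$ and $Q$ both restrict to $L^p$-projections of $\overline{A+B}$. If $PQ\ne QP$, this holds with $p=2$.*

Special cases of Theorem B are known. They include Hilbert summands [9, 14], certain complex sums [7], complex summands with 1-unconditional bases, and finite-dimensional real symmetric spaces [11]. Projections for which both $P$ and $I-P$ are radial have been studied under the names $F$-projections and absolute projections [6, 13]. Theorem C requires only the one-sided condition, and no smoothness, strict monotonicity or complex structure.

### Results used without proof

Besides textbook functional analysis, we use four theorems.

- **Gelfand** [8]. A surjective linear isometry with spectrum $\{1\}$ is the identity. For real spaces, spectra refer to the complexification, normed by $\|x+iy\|=\sup_\theta\|x\cos\theta+y\sin\theta\|$.
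- **Behrends** [2, 3]. For fixed $p\in[1,\infty]\setminus\{2\}$, any two $L^p$-projections on a real Banach space commute. A space of dimension at least three has nontrivial $L^p$-projections for at most one $p\in[1,\infty]$.
- **Ketonen** [10]. Every countable commutative semigroup embeds in the semigroup of isomorphism types of countable Boolean algebras under direct product.
- **Tarski's division theorem** [15], stated in Section 5.

## 2. Preliminaries

In Sections 2–4, all spaces are regarded as real. For $f\in Z^*$ and $z\in Z$, write
$$f\sim z\quad\text{if}\quad f(z)=\|f\|\,\|z\|.$$
If $u(t)$ is a $C^1$ curve, then $\|u(t)\|$ is locally Lipschitz. Wherever it is differentiable,
$$f(u'(t))=\|f\|\,\frac{d}{dt}\|u(t)\|\qquad\text{for every } f\sim u(t), \tag{2.1}$$
because $\|f\|\|u(\cdot)\|-f(u(\cdot))$ has a minimum at $t$.

For a radial projection $P$, put $\sigma_P=I-2P$. For $0\ne x\in PZ$, put
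$$N_P(x)=\{f\in Z^*: fP=f,\ \|f\|=1,\ f\sim x\}.$$
Radiality is preserved by conjugation with surjective isometries and by restriction to invariant subspaces.

**Lemma 2.1.** *Let $P$ be radial with range $A$.*

*(a) If $L$ is a contraction of $A$, then $LP+I-P$ is a contraction. It is a surjective isometry if $L$ is one. In particular, $\sigma_P$ is an isometry, $P$ and $I-P$ are contractions, and each $N_P(x)$ is nonempty, convex and weak\*-compact.*

*(b) If $f\sim z$, then $fP\sim Pz$.*

*(c) Let $x_1,x_2\in A$ be unit vectors, $f_k\in N_P(x_k)$, $Pw=0$, $gP=0$ and $\rho\in\mathbb R$. If $\rho f_1+g\sim x_1+w$, then $\rho f_2+g\sim x_2+w$.*

*Proof.* (a) For $x\in A$ and $w\in\ker P$, the function $t\mapsto\|tx+w\|$ is even and convex. So $\|x+w\|$ is a nondecreasing function of $\|x\|$. The assertions follow from this and the Hahn–Banach and Alaoglu theorems.

(b) If $x\in A$ and $\|x\|=\|Pz\|$, then $f(x+z-Pz)\le\|f\|\|z\|=f(z)$. Thus $f(x)\le f(Pz)$. Take the supremum over $x$ and use $\|fP\|=\|f|_A\|$.

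(c) By radiality,
$$\|\rho f_k+g\|=\sup\{|\rho|\|y\|+g(v): y\in A,\ Pv=0,\ \|y+v\|\le1\}.$$
Hence the norm of the functional, the norm of the vector, and their pairing are all independent of $k$. ∎

The next argument goes back to Bohnenblust [4]; compare [11, Proposition 2.2].

**Lemma 2.2.** *Let $P,Q$ be commuting radial projections such that $A_1=P(I-Q)Z$, $A_2=PQZ$ and $A_3=(I-P)QZ$ are nonzero. Then $PZ+QZ=A_1\oplus_pA_2\oplus_pA_3$ for some $p\in[1,\infty]$.*

*Proof.* There is a function $G$ with $\|x+y\|=G(\|x\|,\|y\|)$ for $x\in A_1$ and $y\in A_3$. By radiality, the same formula holds on $PZ\times A_3$ and on $A_1\times QZ$. For $x_k\in A_k$ with norms $r_k$, we obtain
$$\|x_1+x_2+x_3\|=G(G(r_1,r_2),r_3)=G(r_1,G(r_2,r_3)).$$

Put $u_1=1$ and $u_{n+1}=G(u_n,1)$. Associativity and homogeneity give $u_{m+n}=G(u_m,u_n)$ and $u_{mn}=u_mu_n$. Since $(u_n)$ is nondecreasing and $u_n\le n$, comparing powers of $n$ with powers of $2$ gives $u_n=n^\gamma$ for some $\gamma\in[0,1]$.

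If $\gamma=0$, then $G(1,1)=1$, and $G=\max$ by monotonicity. Otherwise $G(m^\gamma,n^\gamma)=(m+n)^\gamma$. By homogeneity and continuity, $G$ is the $\ell_{1/\gamma}$-norm. ∎

For $z,h\in Z$, put $\langle z,h\rangle=\frac12(\|z+h\|^2-\|z\|^2-\|h\|^2)$. Define
$$H(Z)=\{h:\langle\cdot,h\rangle\text{ is linear}\},\qquad M(Z)=\{z:\langle z,h\rangle=0\text{ for all }h\in H(Z)\}.$$
The decomposition in the next lemma is due to Aizpuru and García-Pacheco [1], and the commutator statement to Dong [5]. We include a short proof.

**Lemma 2.3.** *(a) $H(Z)$ is a Hilbert space and $Z=H(Z)\oplus_2M(Z)$. Surjective linear isometries preserve both parts. The two parts of an $\ell_2$-sum are the $\ell_2$-sums of the corresponding parts.*

*(b) If $P,Q$ are $L^2$-projections, then $(PQ-QP)Z\subset H(Z)$. Both projections preserve $H(Z)$ and $M(Z)$, and they commute on $M(Z)$. Also $\langle Pz,h\rangle=\langle z,Ph\rangle$ for $z\in Z$ and $h\in H(Z)$.*

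*Proof.* (a) For all $z,h,k$ and $t\ne0$ we have $|\langle z,h\rangle|\le\|z\|\|h\|$ and
$$\langle z,th\rangle=t^2\langle z/t,h\rangle,\qquad \langle z,h+k\rangle=\langle z,h\rangle+\langle z+h,k\rangle-\langle h,k\rangle .$$
So $H(Z)$ is a closed subspace, and the pairing is bilinear on $Z\times H(Z)$. On $H(Z)$ it is an inner product inducing the norm. The Riesz representation theorem gives the decomposition. Isometries preserve the pairing, and in an $\ell_2$-sum it is the sum of the coordinate pairings. This gives the remaining assertions.

(b) Fix $u,v,z$. Let $V$ be the span of these vectors and their images under words of length at most two in $P,Q$. For $q=\|\cdot\|^2$ on $V$, consider the symmetric trilinear distribution-valued form
$$D(u_1,u_2,u_3)=\partial_{u_1}\partial_{u_2}\partial_{u_3}q .$$
We have $\partial_x\partial_wq=0$ for $x\in V\cap PZ$ and $w\in V\cap\ker P$. Thus $P$ can be moved from one argument of $D$ to another, provided the vectors involved lie in $V$. The same holds for $Q$. Hence
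$$D(PQu,v,z)=D(Qu,Pv,z)=D(u,Pv,Qz)=D(Pu,v,Qz)=D(QPu,v,z).$$

For $h=(PQ-QP)u$, the third finite difference of $q$ with increments $h,v,z$ therefore vanishes. At the origin, this says $\langle v+z,h\rangle=\langle v,h\rangle+\langle z,h\rangle$. By continuity, $h\in H(Z)$. The other assertions follow because $\sigma_P$ and $\sigma_Q$ are isometric involutions. ∎

## 3. Proof of Theorem C

Lemma 2.2 settles the commuting case, so assume $PQ\ne QP$. We find a plane invariant under both projections, prove that it is Euclidean, and then extend the $L^2$-structure to $\overline{A+B}$.

Put
$$U=\sigma_P\sigma_Q,\qquad C=\tfrac14(2I+U+U^{-1})=I-(P-Q)^2,\qquad T=(I-P)(I-Q).$$
The operator $U$ is a surjective isometry, so the spectrum of $C$ lies in $[0,1]$. Also $C$ commutes with $P$ and $Q$, and $CP=PQP$ and $T^2=CT$. We need two facts:
$$T^kz\to0\qquad(z\in\overline{A+B}), \tag{3.1}$$
$$x\in A,\ PQx=0\quad\Longrightarrow\quad Qx=0. \tag{3.2}$$

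For (3.1), write $C^k=4^{-k}U^{-k}(I+U)^{2k}$. The binomial theorem gives
$$\|C^k(I-U)\|\le2\cdot4^{-k}\binom{2k}{k}\to0 .$$
Now $T$ vanishes on $B$, and $Tx=\frac12(I-P)(I-U)\sigma_Qx$ for $x\in A$. Since $T$ is a contraction and $T^{k+1}=C^kT$, (3.1) follows.

Under the hypothesis of (3.2), $(-U)^kx=x+2kQx$. This sequence is bounded, so $Qx=0$. The statement also holds with $P$ and $Q$ interchanged.

### Step 1. An invariant plane

Since $PQ\ne QP$, we have $U^2\ne I$. By Gelfand's theorem, $U$ has a spectral value other than $\pm1$. Thus $C$ has a spectral value $c^2$ with $0<c<1$. It is a boundary point of the spectrum, so it is an approximate eigenvalue. Since it is real, it has real approximate eigenvectors.

Pass to an ultrapower of $Z$ along a free ultrafilter on $\mathbb N$. The induced projections are radial, because two vectors of equal norm in either range have representatives in $A$, respectively $B$, with termwise equal norms. Replace $Z$ by the closed sum of the two new ranges, and keep the notation $P,Q,A,B$. The new space contains the old $\overline{A+B}$, so it suffices to prove that $P,Q$ are $L^2$-projections on it.

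In the ultrapower there is $z\ne0$ with $Cz=c^2z$. The vectors $Pz$ and $PQz$ cannot both vanish, since then $Qz=(P-Q)^2z=(1-c^2)z$, which is impossible. So we now have
$$Z=\overline{A+B},\qquad a\in A,\quad\|a\|=1,\quad PQa=c^2a .$$

By Lemma 2.1(b), applied twice, $f\mapsto c^{-2}fQP$ maps $N_P(a)$ into itself. The Markov–Kakutani theorem gives $a^*\in N_P(a)$ with $a^*QP=c^2a^*$. Put $s=\sqrt{1-c^2}$ and
$$b=\frac{Qa}{c},\qquad b^*=\frac{a^*Q}{c},\qquad w=\frac{b-ca}{s},\qquad w^*=\frac{b^*-ca^*}{s}.$$
Direct calculation gives
$$Pb=ca,\quad Pw=0,\quad Qw=sb,\qquad b^*P=ca^*,\quad w^*P=0,\quad w^*Q=sb^* .$$
The pairs $(a,w)$ and $(a^*,w^*)$ are biorthogonal. Also $b^*\sim b$ and $b^*(b)=1$. Set
$$W=\operatorname{span}\{a,b\},\qquad Z_0=\ker a^*\cap\ker b^*,\qquad A_0=PZ_0,\qquad B_0=QZ_0 .$$
Then $Z=W\oplus Z_0$, and both summands are invariant under $P$ and $Q$. Moreover $A=\mathbb Ra\oplus A_0$ and $B=\mathbb Rb\oplus B_0$, where $A_0,B_0\ne0$.

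By Lemma 2.1(a), the operators $I-P+a^*(\cdot)a$ and $I-Q+b^*(\cdot)b$ are contractions. Their product is the identity on $W$ and equals $T$ on $Z_0$. By (3.1), its powers converge strongly to the projection onto $W$ along $Z_0$. That projection is therefore contractive. Consequently, each $\rho a^*+\tau w^*$ has the same norm as its restriction to $W$.

Let $0\ne\xi\in A_0$ and $\alpha\in\mathbb R$. Put $\eta=Q\xi$ and $n=\|\xi+\alpha a\|$, and take $f\in N_P(\xi+\alpha a)$. Apply Lemma 2.1(c) to $P$, and then Lemma 2.1(b) to $Q$. This gives the key implication
$$\rho a^*+\tau w^*\sim a+tw\quad\Longrightarrow\quad \rho fQ+s\tau b^*\ \sim\ \eta+(c\alpha+snt)\,b . \tag{3.3}$$

### Step 2. The plane $W$ is Euclidean

**Case 1: $S=PQ|_{A_0}$ is nonzero.**

The space $A_0$ is the range of a projection commuting with $C$, and $S=C|_{A_0}$. So the spectrum of $S$ lies in $[0,1]$. If all $e^{tS}$ were isometries, they would have spectrum $\{1\}$, and Gelfand's theorem would give $S=0$.

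Hence some function $t\mapsto\|e^{tS}\xi_0\|$ has a nonzero derivative at some $t_0$. Put $\xi=e^{t_0S}\xi_0$ and $\eta=Q\xi$. By (2.1), every $f\in N_P(\xi)$ satisfies $f(\eta)=f(S\xi)\ne0$. By Lemma 2.1(b), this value is positive.

For each $\alpha$, choose $f_\alpha\in N_P(\xi+\alpha a)$ and put
$$n_\alpha=\|\xi+\alpha a\|,\qquad k_\alpha=f_\alpha(\eta),\qquad l_\alpha=f_\alpha(b).$$
As $\alpha\to0$, all weak\* cluster points of $f_\alpha$ lie in $N_P(\xi)$. So there is $\varepsilon>0$ with $k_\alpha>0$ for $|\alpha|<\varepsilon$.

Consider the positive convex functions $\nu(t)=\|a+tw\|$ and $m(\beta)=\|\eta+\beta b\|$. Almost everywhere, define
$$\psi(t)=\frac{\nu'(t)}{\nu(t)-t\nu'(t)},\qquad \Psi(\beta)=\frac{m'(\beta)}{m(\beta)-\beta m'(\beta)},$$
with values in $\mathbb R\cup\{\infty\}$. In each quotient, the numerator and denominator never vanish together. Since $\nu$ is even, $\psi$ is odd.

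By (2.1), the hypothesis of (3.3) holds for almost every $t$ with $(\rho,\tau)=(\nu-t\nu',\nu')$. The functional in its conclusion takes the values $\rho k_\alpha$ at $\eta$ and $\rho l_\alpha+s\tau$ at $b$. These are not both zero. By (2.1) again, they are proportional to $(m-\beta m',m')$ at $\beta=c\alpha+sn_\alpha t$, whenever $m$ is differentiable there. Thus, for each $|\alpha|<\varepsilon$,
$$\Psi(c\alpha+sn_\alpha t)=\frac{l_\alpha+s\psi(t)}{k_\alpha}\qquad\text{for almost every }t. \tag{3.4}$$

Since $\psi$ is odd, $\Psi(2c\alpha-\beta)=2l_\alpha/k_\alpha-\Psi(\beta)$ almost everywhere. Combining this with the same identity for $\alpha=0$ gives real constants $d_\alpha$ such that
$$\Psi(\beta+2c\alpha)=\Psi(\beta)+d_\alpha\qquad\text{for almost every }\beta .$$
The function $\Psi$ is bounded near $0$, because $m(0)>0$ and $m'$ is bounded. The last identity then shows that $\Psi$ is locally essentially bounded on $\mathbb R$. Its distributional derivative is invariant under all small translations, and so is constant. Hence $\Psi$ is affine almost everywhere.

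By (3.4) and oddness, $\psi(t)=\lambda t$ almost everywhere. We have $t\nu'\ge0$ by convexity and $\rho\ge0$ by Lemma 2.1(b), so $\lambda\ge0$. Therefore $\nu'/\nu=\lambda t/(1+\lambda t^2)$, and $\nu(t)^2=1+\lambda t^2$. Thus $W$ is Euclidean.

In the remaining cases $S=0$. Then $QA_0=0$ by (3.2). Also $QPB_0\subset QA_0=0$, so $PB_0=0$. Consider the radial projection $P'=\sigma_QP\sigma_Q$. Its range is $\mathbb R\sigma_Qa\oplus A_0$, where
$$\sigma_Qa=(1-2c^2)a-2cs\,w .$$
The ranges of $P$ and $P'$ therefore span $W\oplus A_0$.

**Case 2: $S=0$ and $c^2\ne1/2$.**

We have $PP'a=(1-2c^2)^2a$ and $a^*P'P=(1-2c^2)^2a^*$, and this eigenvalue lies in $(0,1)$. So the pair $P,P'$ on $W\oplus A_0$ is in the situation of Step 1, with the same plane $W$. Since $PP'$ is the identity on $A_0$, Case 1 applies to this pair.

**Case 3: $S=0$ and $c^2=1/2$.**

Now $w=-\sigma_Qa$ has norm one, and $P,P'$ commute on $W\oplus A_0$. Put $w'=-\sigma_Pb$, so that $\|w'\|=\|b\|$. Apply Lemma 2.2 to $P,P'$, and likewise to $Q,\sigma_PQ\sigma_P$. We obtain $p,q\in[1,\infty]$ with
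$$W\oplus A_0=\mathbb Ra\oplus_p\mathbb Rw\oplus_pA_0,\qquad W\oplus B_0=\mathbb Rb\oplus_q\mathbb Rw'\oplus_qB_0 .$$

From $b=(a+w)/\sqrt2$ and $a=(b+w')/\sqrt2$ we get $\|b\|=2^{1/p-1/2}$ and $1=2^{1/q-1/2}\|b\|$. Hence $1/p+1/q=1$.

Take unit vectors $\xi\in A_0\subset\ker Q$ and $\zeta\in B_0\subset\ker P$. Radiality gives
$$2^{1/q}=\|a+\zeta\|=\|\xi+\zeta\|=\big\|\xi+b/\|b\|\big\|=2^{1/p}.$$
Thus $p=q=2$, and $W$ is Euclidean in this case too.

In all cases, $P$ and $Q$ are contractive projections on the Euclidean plane $W$, so they are orthogonal there. Thus $a\perp w$ and $ca+sw\perp sa-cw$. It follows that $(a,w)$ is orthonormal and $\|b\|=\|b^*\|=1$.

### Step 3. $A=\mathbb Ra\oplus_2A_0$ and $B=\mathbb Rb\oplus_2B_0$

Take arbitrary $\xi,\alpha,\eta,n,f$ as in (3.3). By Step 2, we may use $(\rho,\tau)=(n,nt)$ there. So, for every $\beta\in\mathbb R$,
$$\phi_\beta:=nfQ+(\beta-c\alpha)b^*\ \sim\ \eta+\beta b .$$
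Here $\phi_\beta(\eta)=k$ and $\phi_\beta(b)=\beta+d$, where $k=nf(\eta)$ and $d=c(nf(a)-\alpha)$. Consequently
$$r(\beta):=\beta^2+d\beta+k=\|\phi_\beta\|\,\|\eta+\beta b\|\ge0 .$$

Suppose $d\ne0$. Then $k\ge d^2/4>0$. Hence $\eta\ne0$ and $\phi_\beta\ne0$, so $r>0$ everywhere. For $m(\beta)=\|\eta+\beta b\|$, (2.1) gives
$$\frac{m'}{m}=\frac{\beta+d}{r}=\frac{r'}{2r}+\frac{d}{2r}\qquad\text{almost everywhere}.$$
Integrate over $[-R,R]$ and let $R\to\infty$. Both $m(R)/m(-R)$ and $r(R)/r(-R)$ tend to $1$. We obtain $d\int_{\mathbb R}1/r=0$, a contradiction.

Thus $f(a)=\alpha/n$. By (2.1), the function $n(\alpha)=\|\xi+\alpha a\|$ satisfies $nn'=\alpha$ almost everywhere. Hence $\|\xi+\alpha a\|^2=\|\xi\|^2+\alpha^2$. Interchanging $(P,a,a^*)$ with $(Q,b,b^*)$ proves the assertion for $B$.

### Step 4. Conclusion

Let $v\in W$ and $h\in Z_0$, and put $v'=(I-P)v+\|Pv+Ph\|\,a\in W$. Radiality and Steps 2 and 3 give
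$$\|v+h\|=\|v'+(I-P)h\|,\qquad \|v'\|^2=\|v\|^2+\|Ph\|^2 . \tag{3.5}$$
There is a corresponding operation for $Q$.

Apply the two operations alternately. This produces $v_k\in W$ and $h_k\in Z_0$ with $\|v_k+h_k\|=\|v+h\|$. The difference $\|v_k\|^2-\|v\|^2$ depends only on $h$ and $k$, and $h_k\to0$ by (3.1). Hence $\|v+h\|^2-\|v\|^2$ is independent of $v$. Taking $v=0$ shows that $Z=W\oplus_2Z_0$.

Now (3.5) with $v=0$ gives $\|h\|^2=\|Ph\|^2+\|(I-P)h\|^2$. Since $P$ is orthogonal on $W$, it is an $L^2$-projection of $Z$. The same holds for $Q$. ∎

## 4. Prime sums

**Proposition 4.1.** *Let $X$ be prime, and let $Z=X((E_i))$ with all $\dim E_i\ge2$. Let $Q$ be a radial projection on $Z$ whose range $B$ has dimension at least two. Then $B=Z$, or $B\subset E_i$ for some $i$.*

*Proof.* Let $P_i$ be the projection onto $E_i$. Each choice of unit vectors $x_i\in E_i$ gives an isometric embedding $\iota:X\to Z$, $\iota(t)=\sum t_ix_i$.

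*Part 1: $Q$ commutes with every $P_i$.*

Suppose $Q$ does not commute with $P=P_i$, and put $V=\overline{E_i+B}$. The two projections do not commute on $V$ either. Indeed, $U=\sigma_P\sigma_Q$ satisfies $(U^2-I)Z\subset V$. If $U^2=I$ on $V$, then $U^{2k}=I+k(U^2-I)$, and boundedness forces $U^2=I$.

By Theorem C and Lemma 2.3, $P$ and $Q$ restrict to noncommuting orthogonal projections of $H=H(V)$. So there is a unit vector $b\in B\cap H$ with $Pb\notin B$. In particular $b\notin E_i$, and $Pb=ca$ with $c>0$ and $a\in E_i\cap H$ a unit vector. Choose a unit vector $e\in E_i$ with $\langle e,a\rangle=0$.

The reflection $y\mapsto y-2\langle y,b\rangle b$ is an isometry of $B$. By Lemma 2.1(a),
$$Rz=z-2\langle Qz,b\rangle b$$
is an isometric involution of $Z$. Lemma 2.3(b) gives $\langle Qe,b\rangle=0$ and $\langle Qa,b\rangle=c$. Thus $Re=e$, and $u:=Ra=a-2cb$ does not lie in $E_i$. The vectors $e,u$ form an orthonormal basis of a Euclidean plane, since $e,a$ do.

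Put $g(z)=-2c\langle Qz,b\rangle$. Suppose $Pz=te$ and $f\sim z$. The radial projection $RPR$ sends $z$ to $te+g(z)u$. Lemma 2.1(b) and the equality case of Cauchy–Schwarz in $\operatorname{span}\{e,u\}$ give
$$t\,f(u)=g(z)\,f(e).$$
Choose $j\ne i$ with $P_ju\ne0$. Apply the same identity to $f\sigma_{P_j}\sim\sigma_{P_j}z$ and subtract:
$$t\,f(P_ju)=g(P_jz)\,f(e). \tag{4.1}$$

Choose $\iota$ with $x_i=e$ and $x_j=P_ju/\|P_ju\|$. Put $\gamma=g(x_j)/\|P_ju\|$, and define $K:X\to X$ by
$$Ky=y_ie_j-\gamma y_je_i .$$
By (4.1) and the Hahn–Banach theorem, $\varphi(Ky)=0$ whenever $\varphi\in X^*$ and $\varphi\sim y$. By (2.1), every $\exp(\theta K)$ is an isometry. Boundedness of this group forces $\gamma>0$.

The nonzero orbits in $X_{\{i,j\}}$ are therefore ellipses centred at $0$. Each lies in a sphere of this plane and so equals it. The group fixes all other coordinates. Hence $\{i,j\}$ is a fiber with Euclidean norm. Since the basis is normalized and 1-unconditional, $X_{\{i,j\}}=\ell_2^2$. This contradicts primeness.

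*Part 2: the commuting case.*

Let $J=\{i:QE_i\ne0\}$. If $J=\{i\}$, then $B\subset E_i$. Otherwise $|J|\ge2$. Choose $\iota$ with $x_i\in QE_i$ for $i\in J$. On $\iota X$, the projection $Q$ acts as the coordinate projection onto $\iota X_J$. So $J$ is a fiber, and $J=\Gamma$.

Suppose $QE_i\ne E_i$ for some $i$. By Lemma 2.2, $P_i$ is then an $L^p$-projection on $E_i+B$, which contains $\iota X$. Thus $X=\mathbb Re_i\oplus_pX_{\Gamma\setminus\{i\}}$, contradicting primeness. Hence $B=Z$. ∎

**Proof of Theorem B.** Apply Proposition 4.1 to the coordinate projections conjugated by $\Phi$ and by $\Phi^{-1}$. For each $i$, there are $j,k$ with $\Phi E_i\subset F_j$ and $\Phi^{-1}F_j\subset E_k$. Then $k=i$ and $\Phi E_i=F_j$. By symmetry, every $j$ occurs. The last assertion follows by applying $\Phi$ to $\sum t_ix_i$, where the $x_i\in E_i$ are unit vectors. ∎

**Proof of Theorem A(4).** Let $X$ be prime and $X(E)\cong X(F)$. If $E$ and $F$ both have real dimension at least two, Theorem B shows that the given isometry restricts to one between coordinate copies of $E$ and $F$.

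Up to symmetry, the only other nontrivial case is $\mathbb K=\mathbb R$, $E=\mathbb R$ and $\dim F\ge2$. We rule it out. Identify $X$ with $X(F)$. A sign change of one coordinate of $X$ fixes a hyperplane pointwise, and hence fixes a nonzero vector in each copy of $F$. By Theorem B, it preserves each copy.

The projection onto one copy of $F$ therefore commutes with all these sign changes. So it is the coordinate projection onto some $X_J$. Then $J$ is a nontrivial fiber, a contradiction. ∎

## 5. Finite $\ell_p$-sums

The use of cardinal algebras for this problem is due to Lytchak [12]. A *cardinal algebra* is a commutative monoid with a countable sum satisfying the following axioms.

1. $\sum_k a_k=a_0+\sum_k a_{k+1}$ and $\sum_k(a_k+b_k)=\sum_k a_k+\sum_k b_k$.
2. If $a+b=\sum_k c_k$, there are $a_k,b_k$ with $a=\sum_k a_k$, $b=\sum_k b_k$ and $c_k=a_k+b_k$.
3. If $a_k=b_k+a_{k+1}$ for all $k$, there is $c$ with $a_k=c+\sum_{j\ge k}b_j$ for all $k$.

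Tarski [15, Theorem 2.34] proved that, in a cardinal algebra, $na=nb$ implies $a=b$ for every positive integer $n$.

**Proposition 5.1.** *For $n\ge2$, the space $\ell_p^n$ is cancellative if and only if $p<\infty$.*

*Proof.* Let $p<\infty$ and fix an infinite cardinal. Consider the isometry classes of Banach spaces over $\mathbb K$ whose density is at most this cardinal, with $\ell_p$-sums as the operations. If $p=2$, admit only spaces with $H(Z)=0$. By Lemma 2.3 and Behrends' theorem, this class is closed under countable $\ell_p$-sums and $L^p$-summands, and all $L^p$-projections on its members commute.

Axiom 1 is clear. For Axiom 2, an $L^p$-projection $P$ on $(\sum C_k)_p$ commutes with the coordinate projections. So $C_k=PC_k\oplus_p(I-P)C_k$ is the required refinement.

For Axiom 3, realize the spaces as nested subspaces with $Z_k=B_k\oplus_pZ_{k+1}$. For $z\in Z_k$ and $m>k$, there are $y_j\in B_j$, independent of $m$, and $z_m\in Z_m$ with
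$$z=\sum_{j=k}^{m-1}y_j+z_m,\qquad \|z\|^p=\sum_{j=k}^{m-1}\|y_j\|^p+\|z_m\|^p .$$
Thus $\sum y_j$ converges, and $z_m$ converges to an element of $Z_\infty=\bigcap Z_m$. Passing to the limit gives $Z_k=Z_\infty\oplus_p(\sum_{j\ge k}B_j)_p$.

Tarski's theorem now proves cancellation for $p\ne2$.

For $p=2$, note that in the complex case $H(E)$ and $M(E)$ are complex subspaces, because multiplication by $i$ is an isometry. By Lemma 2.3, $\ell_2^n(E)\cong\ell_2^n(F)$ implies
$$\ell_2^n(H(E))\cong\ell_2^n(H(F)),\qquad \ell_2^n(M(E))\cong\ell_2^n(M(F)).$$
Comparing Hilbert dimensions gives $H(E)\cong H(F)$. Since $H(M(E))=H(M(F))=0$, Tarski's theorem gives $M(E)\cong M(F)$. Hence $E\cong F$.

For $p=\infty$, apply Ketonen's theorem to $\mathbb Z/n\mathbb Z$. Let $K_0,K_1$ be the Stone spaces corresponding to $0$ and $1$. They are not homeomorphic, but their $n$-fold disjoint unions are. Hence $\ell_\infty^n(C(K_0))\cong\ell_\infty^n(C(K_1))$, while $C(K_0)\not\cong C(K_1)$ by the Banach–Stone theorem. ∎

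## 6. Completion of the proof of Theorem A

### Part (1)

A two-dimensional sequence space is either prime or equal to some $\ell_p^2$. Apply part (4) and Proposition 5.1. ∎

### Part (2)

Let $X$ be symmetric with a nontrivial fiber $J$. Exchanging a point of $J$ with a point outside $J$ gives another fiber, and Lemma 2.2 applies to the two coordinate projections. By symmetry, there is $p$ such that every two basis vectors span $\ell_p^2$.

We show by induction that the norm equals the $\ell_p$-norm on vectors with support of size $r\ge3$. Permute the support so that exactly $m=\min(r-1,|J|)$ of its points lie in $J$. Since $2\le m<r$, the induction hypothesis applies to these $m$ coordinates. As $J$ is a fiber, we may replace them by a single coordinate equal to their $\ell_p$-norm. This shortens the support, and the induction hypothesis applies again.

So every symmetric $X$ is prime, or is one of $\ell_p^n$, $\ell_p$, $c_0$. Part (4) and Proposition 5.1 settle the prime spaces and $\ell_p^n$. The last two spaces are not cancellative, because
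$$\ell_p(\mathbb K)\cong\ell_p(\mathbb K\oplus_p\mathbb K),\qquad c_0(\mathbb K)\cong c_0(\mathbb K\oplus_\infty\mathbb K).\qquad∎$$

### Part (3)

Let $X$ be finite-dimensional and transitive. Call a fiber $J$ a *$p$-fiber* if $|J|\ge2$ and $X_J=\ell_p^{|J|}$.

The union of two $p$-fibers $J,J'$ with a common point $i$ is a $p$-fiber. Indeed, let $t$ be supported on $J\cup J'$ and $w$ outside it. Collapsing first $J$ and then $J'$ onto the coordinate $i$ gives $\|t+w\|=\big\|\|t\|_pe_i+w\big\|$.

We choose a fiber $J$ whose translates under the norm-preserving permutations are pairwise equal or disjoint.

- If $X$ has a $p$-fiber for some $p$, take a maximal $p$-fiber. The preceding observation applies.
- Otherwise, take $J$ minimal among the fibers with at least two points. Fibers of $X_J$ are fibers of $X$, so $X_J$ is prime. If a different translate $J'$ met $J$, Lemma 2.2 would give $X_J=X_{J\cap J'}\oplus_pX_{J\setminus J'}$, which is impossible.

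By transitivity, the translates partition $\Gamma$. If $J\ne\Gamma$, let $Y$ be spanned by one basis vector from each translate. Then $Y$ is transitive and of smaller dimension, and $X=Y(X_J)$ after relabelling. By induction,
$$X(E)\cong X_1(X_2(\cdots X_r(E)\cdots))\qquad\text{for every }E,$$
where each $X_k$ is prime or some $\ell_p^m$, and $X_r=X_J$.

If $X$ has a max-pair, we can choose $J$ to be an $\infty$-fiber. Then $X_r=\ell_\infty^m$, and $X$ is not cancellative by Proposition 5.1.

Suppose $X$ has no max-pair. Then $X_r$ is not of the form $\ell_\infty^m$. Merge adjacent factors of that form. Let $X(E)\cong X(F)$. By counting dimensions, we may assume that $E$ and $F$ have real dimension at least two. Put $E_{r+1}=E$ and $E_k=X_k(E_{k+1})$, and define $F_k$ likewise. It suffices to show that $E_k\cong F_k$ implies $E_{k+1}\cong F_{k+1}$.

This follows from part (4) or Proposition 5.1 unless $X_k=\ell_\infty^m$. In that case $k<r$, and $X_{k+1}$ is prime or is some $\ell_p^{m'}$ with $p<\infty$. We claim that $E_{k+1}$ has no nontrivial $L^\infty$-projection.

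For $\ell_p^{m'}$, this is Behrends' theorem. For prime $X_{k+1}$, suppose $E_{k+1}=M_1\oplus_\infty M_2$ nontrivially, with $\dim M_1\ge2$. Proposition 4.1 puts $M_1$ inside one coordinate space. Then $\dim M_2\ge2$, so $M_2$ also lies in one coordinate space. This forces $X_{k+1}=\ell_\infty^2$, a contradiction.

Since $L^\infty$-projections commute, the coordinate copies of $E_{k+1}$ are exactly the minimal nonzero $L^\infty$-summands of $E_k$. The same holds for $F_k$. Hence $E_{k+1}\cong F_{k+1}$. ∎

### Part (5)

Let $Y$ be $\mathbb R^2$ with unit ball $\{(s,t):s^2+t^4\le1\}$. Interchanging its coordinates is not an isometry, so $Y$ is prime. The space $X=\mathbb R\oplus_2Y$ is smooth and strictly convex. We construct $E\not\cong F$ with
$$E\cong Y(F),\qquad F\cong Y(E). \tag{6.1}$$
This suffices, since then $X(E)\cong E\oplus_2F\cong X(F)$.

Let $\Omega=\{0,1\}^{\mathbb N}$. For a finitely supported $x:\Omega\to\mathbb K$ and $i\in\{0,1\}$, put $x_i(\omega)=x(i\omega)$. Define
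$$\|x\|_{(0)}=\sum_\omega|x(\omega)|,\qquad \|x\|_{(k+1)}=\big\|(\|x_0\|_{(k)},\|x_1\|_{(k)})\big\|_Y .$$
These values are constant once the first $k$ digits separate the points of the support. The limit is a normalized 1-unconditional norm satisfying $\|x\|=\|(\|x_0\|,\|x_1\|)\|_Y$.

Let $\Omega_E$ and $\Omega_F$ consist of the sequences that differ in only finitely many positions from $0101\ldots$ and $1010\ldots$, respectively. These sets are countable and disjoint. Let $E$ and $F$ be the completions of the finitely supported functions on them. We have $i\omega\in\Omega_E$ if and only if $\omega\in\Omega_F$, and likewise with $E$ and $F$ interchanged. This gives (6.1).

For a finite word $u$, let $E[u]$ and $F[u]$ be the subspaces supported on sequences beginning with $u$. They are infinite-dimensional, and
$$E[u]=Y((E[u0],E[u1])),\qquad F[u]=Y((F[u0],F[u1])).$$

Suppose $\Phi:E\to F$ is a surjective linear isometry. By Theorem B, the asymmetry of $Y$, and induction on the length of $u$, we have $\Phi E[u]=F[u]$ for every $u$. For $\omega\in\Omega_E$, the image of the unit vector at $\omega$ therefore lies in $F[u]$ for every initial segment $u$ of $\omega$. Since $\omega\notin\Omega_F$, this image is zero, a contradiction. ∎
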